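\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Dimensions of Simple Modules over Quantum Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simple quantum torus of rank $n>0$, over any field, has a simple module of Gelfand--Kirillov dimension $n-1$, and that this is the only constraint on the set of codimensions of its simple modules. For tori with one parameter we find this set explicitly. In general, computing it is at least as hard as Hilbert's tenth problem over $\bbQ$, and the same holds for the global dimension.
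\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation} Fix a field $k$ and elements $q_{ij}\in k^*$, $1\le i,j\le n$, with $q_{ii}=q_{ij}q_{ji}=1$. The associated {\it quantum torus} of rank $n$ is the algebra
$$A=k\langle x_1^{\pm1},\ldots,x_n^{\pm1}\rangle/(x_ix_j=q_{ij}x_jx_i).$$
Its center is a Laurent polynomial ring in some number $z$ of variables, and $A$ is simple exactly when $z=0$. Let $\cV(A)$ be the set of Gelfand--Kirillov dimensions of simple $A$-modules, and let $\cC(A)=n-\cV(A)$ be the set of their {\it codimensions}.

Simple quantum tori are multiplicative counterparts of the Weyl algebras. Stafford \cite{St} discovered that the complex Weyl algebras have simple modules of codimension $1$. Bernstein and Lunts \cite{BL} then obtained many such modules by studying the Hamiltonian flow on a generic hypersurface. For quantum tori the dimensions of simple modules depend on the multiplicative relations among the $q_{ij}$, and one has the following problem, studied in \cite{MP}, \cite{G} and \cite{GA}.

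\begin{problem}\label{problem} Which Gelfand--Kirillov dimensions occur for the simple modules over a quantum torus?
\end{problem}

The answer is known at two extremes. Write $\dim A$ for the Krull dimension of $A$, which is also its global dimension, and assume that $A$ is simple. If $\dim A=1$, then $\cV(A)=\{n-1\}$ by McConnell and Pettit \cite{MP}. If $\dim A=n-1$, then $\cV(A)\subset\{1,n-1\}$ by Gupta \cite{G}, who points out the difficulty of the remaining cases. The smallest element of $\cV(A)$ is always $n-\dim A$, by a theorem of Brookes \cite{Br}. Simple modules of dimension $n-1$ have been constructed under additional hypotheses on the parameters; see \cite[\S6]{MM} for recent examples and references.

\subsection{The present paper}
Our main result (Theorem \ref{max}) determines the largest element of $\cV(A)$, with no hypothesis on the field or the parameters:
$$\max\cV(A)=n-z-1\qquad\text{whenever } z<n.$$
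(If $z=n$, all simple modules are finite dimensional.)

So $1\in\cC(A)$ for every simple quantum torus of positive rank. We show that nothing else is true in general: {\it every} finite set of positive integers containing $1$ is $\cC(A)$ for some simple quantum torus (Theorem \ref{sets}). On the other hand, if the $q_{ij}$ generate a group of rank one, then $\cV(A)$ consists of all integers from $(n-z)/2$ to $n-z-1$ (Theorem \ref{one parameter}).

One might hope for a procedure that finds $\cV(A)$ from the parameters. In Section \ref{computability} we reduce Hilbert's tenth problem over $\bbQ$ to the question whether $\cV(A)$ has a single element. By the recent negative solution of that problem \cite{OA}, neither $\cV(A)$ nor the global dimension of $A$ is computable. The preprint \cite{OA} is used only for this last conclusion.

The main result comes from an explicit maximal left ideal, generated by a multilinear polynomial $f$ in suitably chosen monomials. To a proper left ideal containing $f$ we attach the polyhedral set of Brookes and Groves \cite{BG}. It lies in the union of the coordinate hyperplanes. We prove that certain straight lines in these hyperplanes cannot leave the set, and that the set branches wherever such a line meets another coordinate hyperplane. This forces it to be the whole union. The lines play the part of the Hamiltonian trajectories in \cite{BL}.

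\section{The algebra $A$}

\subsection{Notation and first properties}
All modules are left modules. Put $\Gamma=\bbZ^n\subset V=\bbQ^n$, with standard basis $e_1,\ldots,e_n$. For $\gamma\in\Gamma$ put $x^\gamma=x_1^{\gamma_1}\cdots x_n^{\gamma_n}$. A {\bf monomial} is an element $cx^\gamma$ with $c\in k^*$. Let $Q\subset k^*$ be the group generated by the $q_{ij}$, so that $x^\gamma x^\delta\in Qx^{\gamma+\delta}$. Commutators of monomials define an alternating bilinear map
$$\omega:V\times V\to Q\otimes\bbQ,$$
which we write additively. The terms {\it isotropic} and {\it radical}, and the symbol $\perp$, refer to $\omega$. The radical of $V$ has dimension $z$.

Each subgroup of $\Gamma$ spans a subalgebra of $A$, which we call a {\bf subtorus}. For a subspace $W\subset V$, the subtorus of $W\cap\Gamma$ is denoted $A_W$.

\begin{lemma}\label{facts} The following statements hold.

(1) $A$ is a Noetherian domain. It is simple if and only if $z=0$.

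(2) The nonzero elements of a subtorus form an Ore set in $A$. For a finitely generated module $M\ne0$, $\GK M$ is the largest rank of a subtorus over which $M$ is not torsion.

(3) If $k$ is algebraically closed, every endomorphism of a simple $A$-module is a scalar.

(4) The Krull and global dimensions of $A$ both equal the largest dimension of an isotropic subspace of $V$. Every finitely generated module $M\ne 0$ satisfies $\GK M\ge n-\dim A$.

(5) Let $S\subset\{1,\ldots,n\}$ and let $D$ be the division ring of fractions of the subtorus generated by the $x_i^{\pm1}$, $i\in S$. Suppose the corresponding localization of $A$ has a nonzero module of finite dimension over $D$. Then for $a,b\notin S$, a positive power of $q_{ab}$ lies in the group generated by the $q_{ij},q_{ia},q_{ib}$ with $i,j\in S$.
\end{lemma}

\begin{proof} For (1) see \cite{MP}; for (2), \cite[\S2]{BG}; for (3), \cite[\S9.4]{MR}; for (4), \cite[Theorems A and 2]{Br}; for (5), \cite[Theorem 3.9]{MP}.
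\end{proof}

\begin{lemma}\label{reduction} The set $\cV(A)$ does not change if we replace $\Gamma$ by a subgroup of finite index, replace $k$ by its algebraic closure, or adjoin central Laurent variables.
\end{lemma}

\begin{proof} Let $A\subset A'$ be either an inclusion of tori of finite index or a finite extension of scalars. Then $A'$ has a finite basis over $A$ consisting of monomials, respectively scalars. Hence a simple $A'$-module is a finite direct sum of simple $A$-modules \cite[\S10.1]{MR}, which are twists of one another by automorphisms rescaling the $x_i$. They all have the same Gelfand--Kirillov dimension as the original module. Conversely, a simple $A$-module $N$ embeds in any simple quotient of $A'\otimes_AN$. So $\cV(A)=\cV(A')$.

A maximal left ideal of $\bar k\otimes A$ is finitely generated. Therefore every simple $\bar k\otimes A$-module is obtained from a simple module over a finite extension of $k$, and the same argument gives $\cV(\bar k\otimes A)=\cV(A)$. The last assertion now follows from Lemma \ref{facts}(3).
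\end{proof}

\subsection{General bases}

\begin{defn} A basis $e_1,\ldots,e_n$ of $V$ is {\bf general} if it is of one of the following two types.

(I) $n\ge2$ is even, and $\omega(e_i,e_j)=p_{ij}\omega_0$ for $i<j$, where $\omega_0\ne0$ and the $p_{ij}$ are distinct odd primes.

(II) $n\ge3$, and $\omega(e_i,e_j)$, $\omega(e_i,e_l)$ are linearly independent for all distinct $i,j,l$. Moreover, for each $i$, the only vectors $g$ with $\omega(g,e_j)\in\bbQ\,\omega(e_i,e_j)$ for all $j\ne i$ are the multiples of $e_i$.
\end{defn}

In type (I) every principal Pfaffian of even size of the alternating matrix $(p_{ij})$ is a sum of an odd number of odd terms. In particular it is nonzero.

\begin{lemma}\label{general exists} If $n>0$ and $z=0$, then $V$ has a general basis.
\end{lemma}

\begin{proof} Suppose the values of $\omega$ span a line. Any two nondegenerate alternating forms on $V$ are equivalent, so there is a basis of type (I).

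Otherwise choose $a,b,c,d$ with $\omega(a,b)$ and $\omega(c,d)$ independent, and choose $v$ with $\omega(v,a)\ne0\ne\omega(v,c)$. For at least one $e\in\{a,c,v\}$ the linear map $T=\omega(e,-)$ has rank at least $2$. So each independence condition in (II) defines a nonempty Zariski open subset of $V^n$.

Suppose a linear map $T'$ satisfies $T'u\wedge Tu=0$ for all $u\in V$. Then $T'u=\lambda(u)Tu$ for $u\notin\ker T$, and $\lambda(u)=\lambda(u+u')=\lambda(u')$ whenever $Tu,Tu'$ are independent. It follows that $T'$ is a multiple of $T$. Since $z=0$, for each $g\notin\bbQ e$ there is therefore a vector $u$ with $\omega(g,u)\wedge\omega(e,u)\ne0$. Now put $e_i=e$ and choose the other $n-1$ vectors one at a time. Each can be chosen to reduce the solution space of the linear system
$$\omega(g,e_j)\wedge\omega(e_i,e_j)=0\qquad(j\ne i),$$
until that space is $\bbQ e_i$. So this system has its largest possible rank $n-1$ on a nonempty open subset of $V^n$. Any basis in the intersection of all these open sets has type (II).
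\end{proof}

\begin{lemma}\label{rank two faces} Assume the basis $e_1,\ldots,e_n$ is general. Let $W\subset V$ be a subspace whose radical $K=W\cap W^\perp$ has codimension $2$ in $W$. Put $F=\{l: e_l\in W\}$, assume $|F|\ge2$, and let $\epsilon_l\in W/K$ be the image of $e_l$. Then:

$(*)$ There are two or three vectors $\epsilon_l$. They are pairwise nonparallel, each is primitive in the lattice which they generate, and they satisfy no nontrivial linear relation with coefficients $0,\pm1$.
\end{lemma}

\begin{proof} The $\epsilon_l$ are nonparallel because $\omega(e_i,e_j)\ne0$ for $i\ne j$. This settles the case $|F|=2$. The values of $\omega$ on $W$ span a line, so in type (II) there is no other case. In type (I) we have $|F|\le3$, since the Pfaffians of size $4$ are nonzero. If $F=\{i<j<l\}$, all integral relations are multiples of
$$p_{jl}\epsilon_i-p_{il}\epsilon_j+p_{ij}\epsilon_l=0.$$
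The coefficients are distinct primes up to sign, and $(*)$ follows.
\end{proof}

\section{Simple modules in rank two}

The Newton polygon of a nonzero element is the convex hull of its exponents. The Newton polygon of a product is the Minkowski sum of those of the factors. The sum of the terms lying on a given edge will be called an {\bf edge form}.

\begin{prop}\label{rank two} Let $R$ be a quantum torus of rank $2$ whose parameter $q$ is not a root of unity. Let $u_l\in R$ be monomials whose exponents $\epsilon_l$ generate the lattice of $R$ and satisfy $(*)$. Let $f\in R$ have Newton polygon $\sum_l[0,\epsilon_l]$. Write the two edge forms of $f$ parallel to $\epsilon_l$ as a monomial times $u_l-r_l$ and a monomial times $u_l-r_l'$. If $r_l/r'_l\notin q^\bbZ$ for every $l$, then $R/Rf$ is simple.
\end{prop}

\begin{proof} Choose generators $y,t$ of $R$ with $ty=qyt$, such that the exponent of $y$ is not parallel to any nonzero sum $\sum s_l\epsilon_l$ with $s_l\in\{0,\pm1\}$. Call the direction of $y$ horizontal. For
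$$a=a_\mu(y)t^\mu+\cdots+a_\nu(y)t^\nu,\qquad a_\mu a_\nu\ne0,$$
put $\deg a=\nu-\mu$. For $0\ne g\in k[y^{\pm1}]$ let $\rho(g)\in k^*/q^\bbZ$ be the ratio of its highest and lowest coefficients, and put $\kappa(a)=\rho(a_\nu)/\rho(a_\mu)$. The function $\deg$ is additive on products and $\kappa$ is multiplicative.

The extreme coefficients of $f$ are monomials. So $\kappa(f)=1$, and $R/Rf$ is free of rank $\deg f$ over $k[y^{\pm1}]$. Suppose it has a proper nonzero quotient $N=R/I$, with generator $m$. We use three observations from \cite[\S\S2--3]{LL}, which hold over any field. First, $N$ is free over $k[y^{\pm1}]$, because the annihilator of its torsion submodule is a nonzero ideal stable under $y\mapsto qy$. Its rank $d$ therefore satisfies $0<d<\deg f$. Second, $d$ is the least degree of a nonzero element of $I$; choose such an element $w=w_0+\cdots+w_dt^d$. Third, division with remainder gives
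\begin{equation}\label{factor} gf=hw,\qquad 0\ne g\in k[y^{\pm1}],\quad h\in R.
\end{equation}

We claim that $\kappa(w)=1$. Let $\eta$ be a basis of $\bigwedge^dN$ over $k[y^{\pm1}]$. Since $t$ acts semilinearly and bijectively, $t\eta=cy^s\eta$ for some $c\in k^*$ and $s\in\bbZ$. Write $m\wedge tm\wedge\cdots\wedge t^{d-1}m=p(y)\eta$, where $p\ne0$. Applying $t$ and using $wm=0$, we obtain
$$(-1)^dw_0(y)p(y)=cy^sw_d(y)p(qy).$$
So $\rho(w_0)=\rho(w_d)$, as claimed. By \eqref{factor}, also $\kappa(h)=1$.

The edges of the polygon of $f$ are primitive. By \eqref{factor}, each of them belongs to the polygon of exactly one of $h,w$, and all other edges of these two polygons are horizontal. The oriented edges of a polygon add up to zero. By $(*)$ and the choice of $y$, the nonhorizontal edges of $h$ and of $w$ therefore come in opposite pairs. Both elements have positive degree, so each has at least one pair. There are at most three pairs, so some $a\in\{h,w\}$ has exactly one, say $\pm\epsilon_l$.

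The two corresponding edge forms of $a$ agree with those of $f$ up to monomial factors on both sides. Reading off the coefficients at the ends of these edges gives $\kappa(a)=(r_l/r_l')^{\pm1}$ in $k^*/q^\bbZ$. This contradicts $\kappa(a)=1$.
\end{proof}

\section{The set $\Delta(I)$}

\subsection{Initial ideals}
Regard $\chi\in\bbR^n$ as a linear form on $V$. For $0\ne a\in A$ let $\ini_\chi a$ be the sum of those terms of $a$ on whose exponents $\chi$ is largest. Then $\ini_\chi(ab)=\ini_\chi a\cdot\ini_\chi b$. For a left ideal $I$, let $I_\chi$ be the span of the initial forms of its elements. It is a left ideal, graded by the values of $\chi$, and each of its nonzero homogeneous elements is an initial form of an element of $I$. Put
$$\Delta(I)=\{\chi: I_\chi\ne A\}=\{\chi: \ini_\chi a\text{ is not a monomial for any }0\ne a\in I\}.$$
This is a version of the invariant of Bieri--Strebel \cite{BS} and Brookes--Groves \cite{BG}; see also \cite{W}. The results of this section are essentially known. We prove them in the form that we need.

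\begin{lemma}\label{fan} Let $I\subset A$ be a left ideal.

(1) There is a finite arrangement of rational hyperplanes in $\bbR^n$ such that $I_\chi$ is constant on each of its relatively open faces.

(2) For all $\chi,\psi$ we have $(I_\chi)_\psi=I_{\chi+\varepsilon\psi}$ for small $\varepsilon>0$.

(3) If $\Delta(I)\subset\{0\}$, then $A/I$ is finite dimensional.
\end{lemma}

\begin{proof} For (1) and (2) we use the usual Gr\"obner fan argument. Let $\theta$ be a central variable, and let $P\subset A[\theta]$ be the subalgebra generated by $\theta,\theta x_1,\ldots,\theta x_n$, graded by powers of $\theta$. For a graded left ideal $J\subset P$, let $J^\circ$ be the left ideal of $A$ generated by setting $\theta=1$. Our $I$ has this form. Every element of $J^\circ$ is a monomial times the image of a homogeneous element of $J$, so $(J_\chi)^\circ=(J^\circ)_\chi$.

The ideals $J_\chi$ and $(J_\chi)_\psi$ have the same Hilbert function as $J$. Only finitely many monomial ideals have a given Hilbert function \cite{Ma}. Passing to leading terms for a monomial order, we find $d$ such that all graded left ideals with this Hilbert function are generated in degrees $\le d$. In these degrees $J_\chi$ depends only on the way $\chi$ orders a finite set of exponents. This proves (1). In the same degrees $\ini_{\chi+\varepsilon\psi}=\ini_\psi\ini_\chi$ for small $\varepsilon$. So $J_{\chi+\varepsilon\psi}\subset(J_\chi)_\psi$, and the Hilbert functions force equality. This proves (2).

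For (3) we follow \cite{BS}. For each unit vector $u$, the ideal $I$ contains an element $1-a$ such that $\langle u,\gamma\rangle<0$ for all exponents $\gamma$ of $a$. By compactness finitely many such elements suffice, and we can require $\langle u,\gamma\rangle\le-\varepsilon$ for a fixed $\varepsilon>0$. Given $\delta\in\Gamma$ of large norm, take $u=\delta/|\delta|$. Then $x^\delta\equiv x^\delta a$ modulo $I$, and all exponents of $x^\delta a$ have smaller norm than $\delta$. So finitely many monomials span $A/I$.
\end{proof}

\subsection{Cells}
Fix a proper left ideal $I$ and an arrangement as in Lemma \ref{fan} which includes the hyperplanes $H_i=\{\chi:\chi(e_i)=0\}$. Its relatively open faces will be called {\bf cells}. The set $\Delta(I)$ is a union of cells and contains $0$. A cell of largest dimension in $\Delta(I)$ is a {\bf top cell}. A {\bf wall} of a cell is a cell of dimension one less in its closure.

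For a cell $\tau$, let $W_\tau\subset V$ be its annihilator. Choose $\chi\in\tau$ and put $J_\tau=I_\chi\cap A_{W_\tau}$. By Lemma \ref{fan}, $I_\chi$ is graded by every $\psi\in\spn\tau$. Taking $\psi$ generic, we see that $I_\chi=AJ_\tau$. Hence, for any $\psi\in\bbR^n$ and small $\varepsilon>0$,
\begin{equation}\label{local} \chi+\varepsilon\psi\in\Delta(I)\iff\psi|_{W_\tau}\in\Delta(J_\tau).
\end{equation}

\begin{cor}\label{isotropic} If $\sigma$ is a top cell, then $W_\sigma$ is isotropic. If $\tau$ is a wall of $\sigma$, then $\Delta(J_\tau)$ is a finite union of rays.
\end{cor}

\begin{proof} The second assertion follows from \eqref{local}, which also gives $\Delta(J_\sigma)=\{0\}$. So $A_{W_\sigma}/J_\sigma$ is nonzero and finite dimensional. Taking determinants shows that commutators of monomials in $A_{W_\sigma}$ are roots of unity.
\end{proof}

\section{A principal maximal left ideal}

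Throughout this section, $k$ is algebraically closed, $Q$ is torsion free, and the standard basis of $V$ is general. Thus $A_B$ is commutative for every isotropic subspace $B$.

Since $Q$ has an element of infinite order, $k$ contains $\bbQ$ or a rational function field over a finite field. So $k^*$ has infinite rank. We may therefore choose elements $c_S\in k^*$, indexed by the subsets $S\subset\{1,\ldots,n\}$, which are multiplicatively independent modulo $Q$. Let $x^S$ be the ordered product of the $x_i$, $i\in S$.

\begin{thm}\label{main} Put $f=\sum_Sc_Sx^S$. Then $A/Af$ is a simple module of Gelfand--Kirillov dimension $n-1$.
\end{thm}

Fix a proper left ideal $I$ containing $f$. Let $\chi$ lie in a cell $\tau$, and put $S=\{l:\chi(e_l)>0\}$ and $F=\{l:e_l\in W_\tau\}$. Then $J_\tau$ contains
$$f_\tau=(x^S)^{-1}\ini_\chi f=(x^S)^{-1}\sum_{T\subset F}c_{S\cup T}\,x^{S\cup T}.$$
If $F$ is empty, this is a monomial. If $F=\{i\}$, it is a scalar multiple of $x_i-r$, where $r\in-(c_S/c_{S\cup\{i\}})Q$. By the choice of the coefficients,
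\begin{equation}\label{roots}\text{for fixed $i$, different sets $S$ give different cosets $rQ$.}
\end{equation}
No two of the $e_i$ are orthogonal. So for a top cell $\sigma$, Corollary \ref{isotropic} shows that $W_\sigma$ contains exactly one $e_i$.

\subsection{Crossing a wall} The proof of the theorem rests on the following local statement.

\begin{prop}\label{wall} Let $\sigma$ be a top cell with a wall $\tau$. Put $B=W_\sigma$ and $W=W_\tau$. Let $e_i\in B$, and assume that $\omega(e_i,W)\ne0$.

(1) The cell on the other side of $\tau$ in $\spn\sigma$ is also a top cell.

(2) If $e_j\in W$ and $j\ne i$, then $B=\bbQ e_i\oplus(B\cap e_j^\perp)$, and $\bbQ e_j\oplus(B\cap e_j^\perp)=W_{\sigma'}$ for some top cell $\sigma'$.
\end{prop}

\begin{proof} Put $J=J_\tau$ and $F=\{l:e_l\in W\}$. The cell $\sigma$ corresponds under \eqref{local} to a form $\psi_0\in\Delta(J)$ with kernel $B$. For (1) we must show that $-\psi_0\in\Delta(J)$. Write $W\cap\Gamma=(B\cap\Gamma)\oplus\bbZ\gamma$ and put $t=x^\gamma$. Then
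$$A_W=\bigoplus_{s\in\bbZ}t^sA_B,\qquad x_it=qtx_i,$$
where $q\in Q$ has infinite order.

Suppose first that $F=\{i\}$, so that $J$ contains some $x_i-r$ with $r\ne0$. In $A_W/A_W(x_i-r)$, the element $x_i$ acts on the image of $t^sA_B$ by $q^sr$. These scalars are distinct, so $J$ is graded by powers of $t$. Hence $J_{-\psi_0}=J\ne A_W$. This proves (1), and (2) is vacuous.

From now on let $e_j\in W$ with $j\ne i$. Then $W=B\oplus\bbQ e_j$. Put
$$K=B\cap e_j^\perp=B\cap\gamma^\perp,$$
and note that $e_i\notin K$. Let $N$ be a simple quotient of $A_W/J$, and let $m\in N$ be the image of $1$. The central subalgebra $A_K$ acts on $N$ by a character. Let $\bar A$ and $C$ be the quotients of $A_W$ and $A_B$ by the ideals which its kernel generates. Then $C$ is a Laurent polynomial ring in $\dim B/K$ variables, and $\bar A=\bigoplus t^sC$ is a quantum torus with exponents in $W/K$. Let $\bar J\subset\bar A$ be the annihilator of $m$. It contains the image $\bar f$ of $f_\tau$, which is nonzero because its top term in $t$ is a monomial times some $x_i-r$. Regarding forms on $W/K$ as forms on $W$, we have
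\begin{equation}\label{inclusion}\Delta(\bar J)\subset\Delta(J).
\end{equation}

\medskip
\noindent{\it Claim 1. The $C$-module $N$ is torsion free.}

Otherwise there is a nonzero ideal $\mathfrak p\subset C$ which is maximal among annihilators of nonzero elements of $N$. It is prime. Let $N_0$ consist of the elements killed by $\mathfrak p$. Every nonzero element of $t^sN_0$ has annihilator $t^s\mathfrak pt^{-s}$.

For $s\ne0$, conjugation by $t^s$ multiplies monomials of $C$ with different exponents by different scalars. So it preserves no nonzero proper ideal, and the primes $t^s\mathfrak pt^{-s}$ are distinct. It follows that the sum of the $t^sN_0$ is direct. For any nonzero $C$-submodule $N_1\subset N_0$, simplicity gives $N=\bigoplus t^sN_1$. Therefore $N_0$ is a simple $C$-module. Let $\lambda$ be the scalar by which $x_i$ acts on it. Then $x_i$ acts on $t^sN_0$ by $q^s\lambda$.

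The parts of $f_\tau$ of highest and lowest degree in $t$ are monomials times $x_i-r_+$ and $x_i-r_-$. The sets $S$ which give $r_+$ and $r_-$ are different, since exactly one contains $j$. But $f_\tau m=0$, so these two parts kill the highest and the lowest component of $m$, respectively. Thus $r_+,r_-\in\lambda Q$, contrary to \eqref{roots}.

\medskip
\noindent{\it Claim 2. We have $\dim B/K=1$.}

Measure the degree of an element of $\bar A$ by the difference of its extreme powers of $t$. Let $0\ne w\in\bar J$ have least degree. By Claim 1 this degree is positive. By division with remainder, every $0\ne a\in\bar J$ satisfies $ga=hw$ for some $0\ne g\in C$ and $h\in\bar A$.

Take any real linear form on $B/K$. We can extend it to a form $\psi$ on $W/K$ such that $\ini_\psi w$ involves at least two powers of $t$: to find $\psi(\gamma)$, let it vary from $-\infty$ to $\infty$. The equality
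$$\ini_\psi g\cdot\ini_\psi a=\ini_\psi h\cdot\ini_\psi w$$
then shows that $\ini_\psi a$ is not a monomial. So $\psi\in\Delta(\bar J)$. By \eqref{inclusion} and Corollary \ref{isotropic}, a finite union of rays therefore maps onto the space of real forms on $B/K$. This proves the claim.

\medskip
Thus $B=\bbQ e_i\oplus K$, and $K$ is the radical of $W$ and has codimension $2$. Let $R\subset\bar A$ be the subtorus of finite index generated by the $x_l^{\pm1}$, $l\in F$. By Lemma \ref{rank two faces} and \eqref{roots}, Proposition \ref{rank two} applies to $\bar f\in R$. Hence $R\bar f$ is a maximal left ideal of $R$, and it is the annihilator of $m$ in $R$.

\medskip
\noindent{\it Claim 3. If $l\in F$ and $\psi$ is a nonzero form on $W/K$ with $\psi(e_l)=0$, then $\psi\in\Delta(\bar J)$.}

The values of $\psi$ on exponents form a discrete group. Let a subscript $\le s$ denote the span of the monomials on which $\psi\le s$. If $\psi\notin\Delta(\bar J)$, then $m=am$ for some $a$ all of whose exponents are $\psi$-negative. Hence $N=\bar A_{\le0}m$. The ring $R_{\le0}$ is a skew polynomial ring over a Laurent polynomial ring, so it is Noetherian, and $\bar A_{\le0}$ is finitely generated over it. Consequently the chain of submodules $R_{\le s}m\subset N$ stabilizes. This means that $R\bar f$ contains an element whose $\psi$-initial form is a monomial. That is impossible, since $\ini_\psi\bar f$ is an edge form.

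\medskip
By \eqref{inclusion} and \eqref{local}, Claim 3 gives (1) when $l=i$ and completes the proof of (2) when $l=j$.
\end{proof}

\subsection{Following a line} Let $\cB$ be the finite set of subspaces $W_\sigma$, where $\sigma$ runs over the top cells.

\begin{cor}\label{line} Let $e_i\in B\in\cB$. Then for every $j\ne i$,
$$B=\bbQ e_i\oplus(B\cap e_j^\perp)\qquad\text{and}\qquad\bbQ e_j\oplus(B\cap e_j^\perp)\in\cB.$$
\end{cor}

\begin{proof} Write $B=W_\sigma$ and put $L=\spn\sigma$. Choose a form $\xi$ which vanishes on $e_i^\perp$ but not on $e_j$. Since $B\subset e_i^\perp$, we have $\xi\in L$. For generic $\chi\in\sigma$, the line $\chi+\bbR\xi$ meets only open cells of $L$ and walls $\tau$ with $\xi\notin\spn\tau$. For such a wall $\xi$ is nonzero on $W_\tau$, so $\omega(e_i,W_\tau)\ne0$. By Proposition \ref{wall}(1), all open cells of $L$ along the line are top cells. The line crosses $H_j$, necessarily in one of these walls. Apply Proposition \ref{wall}(2) there.
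\end{proof}

\begin{lemma}\label{lines only} We have $\cB=\{\bbQ e_1,\ldots,\bbQ e_n\}$.
\end{lemma}

\begin{proof} By Corollary \ref{line} it suffices to show that $e_i\in B\in\cB$ implies $B=\bbQ e_i$. The same corollary gives $\omega(B,e_j)\subset\bbQ\,\omega(e_i,e_j)$ for all $j\ne i$. In type (II) this finishes the proof.

In type (I) we regard $\omega$ as a symplectic form with values in $\bbQ$. We may assume $n\ge4$. The spaces $V_i=e_i^\perp/\bbQ e_i$ and $V_j=e_j^\perp/\bbQ e_j$ are both identified with $e_i^\perp\cap e_j^\perp$, which gives an isomorphism $\phi_{ij}:V_i\to V_j$. Let $\cB_i$ be the set of subspaces $B'/\bbQ e_i\subset V_i$ with $e_i\in B'\in\cB$. Corollary \ref{line} says that $\phi_{ij}(\cB_i)\subset\cB_j$. So for distinct $i,j,l$ the automorphism $T=\phi_{li}\phi_{jl}\phi_{ij}$ permutes the finite set $\cB_i$.

To compute $T$, put
$$a=\omega(e_j,e_l),\quad b=\omega(e_l,e_i),\quad c=\omega(e_i,e_j),\quad g_{jl}=ae_i+be_j+ce_l\in e_i^\perp.$$
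Let $v\in e_i^\perp\cap e_j^\perp$ and $s=\omega(v,e_l)$. The successive images of $v$ are represented by $v$, by $v-\frac sae_j$, and by $v-\frac sae_j-\frac{sc}{ab}e_l$. Since $\omega(v,g_{jl})=cs$, we obtain
$$T(v)=v-\frac{\omega(v,g_{jl})}{abc}\,g_{jl}\qquad\text{in }V_i.$$
Some power $T^p$, $p>0$, preserves the isotropic space $B/\bbQ e_i$. For $v\in B$ this gives
$$0=\omega(v,T^pv)=-\frac{p\,\omega(v,g_{jl})^2}{abc}.$$
For fixed $j$, the vector $e_i$ and the $n-2$ vectors $g_{jl}$ form a basis of $e_i^\perp$. Hence $B\subset(e_i^\perp)^\perp=\bbQ e_i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{lines only}, each $H_i$ has an open cell which lies in $\Delta(I)$. We claim that all its open cells do. It is enough to show that we can cross any wall $\tau$ of a top cell in $H_i$. If $\omega(e_i,W_\tau)\ne0$, this is Proposition \ref{wall}(1). Otherwise $A_{W_\tau}=k[x_i^{\pm1},t^{\pm1}]$ is commutative, and $J_\tau$ contains some $x_i-r$. It contains no nonzero Laurent polynomial in $t$, because $\Delta(J_\tau)$ contains a nonzero form vanishing on $e_i$. So $J_\tau=(x_i-r)$, and $\Delta(J_\tau)$ is a full line. This proves the claim.

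The terms of $f$ have total degrees $0,\ldots,n$, with just one term in each extreme degree. So every element of $A$ is congruent modulo $Af$ to one whose terms have total degrees in $\{0,\ldots,n-1\}$. Suppose that $I\ne Af$. Then $I$ contains a nonzero element $w$ of this kind.

Choose $\psi\in\bbR^n$ with coordinates linearly independent over $\bbQ$, and put $\psi_s=\psi+s(1,\ldots,1)$. Consider the convex piecewise linear function
$$s\mapsto\max\{\psi_s(\gamma):\gamma\text{ is an exponent of }w\}.$$
Its slopes belong to $\{0,\ldots,n-1\}$. At each of the $n$ distinct points $s=-\psi(e_i)$, the form $\psi_s$ lies in an open cell of $H_i$, hence in $\Delta(I)$. So the maximum is attained there by two exponents. Their total degrees are different, because $\psi$ is injective on $\Gamma$. The function thus has at least $n+1$ different slopes, a contradiction. Therefore $I=Af$, and $A/Af$ is simple.

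Finally, $A/Af$ is torsion over $A$, while $Af$ contains no nonzero element of the subtorus of total degree zero. By Lemma \ref{facts}(2), $\GK A/Af=n-1$. \qed

\section{Description of the set $\cV(A)$}

We now drop all assumptions on $k$ and on the parameters.

\subsection{The extreme values}

\begin{thm}\label{max} For every quantum torus $A$ with $z<n$ we have
$$\max\cV(A)=n-z-1.$$
\end{thm}

\begin{proof} A subtorus of finite index in $A$ is obtained from a simple torus of rank $n-z$ by adjoining central variables. By Lemma \ref{reduction} we may assume that $z=0$ and that $k$ is algebraically closed. Choose a general basis of $V$ (Lemma \ref{general exists}). After multiplying it by a suitable integer, it lies in $\Gamma$ and the commutators of the corresponding monomials generate a torsion free group. Theorem \ref{main} applies to the subtorus which these monomials generate. So $n-1\in\cV(A)$ by Lemma \ref{reduction}. A simple module is torsion over $A$, since $A$ is not a division ring, and hence $n\notin\cV(A)$.
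\end{proof}

At the other end, for every $A$ one has
\begin{equation}\label{min}\min\cV(A)=n-\dim A.
\end{equation}
One inequality is in Lemma \ref{facts}(4). For the other, induce a character from a commutative subtorus of rank $\dim A$ and pass to a simple quotient.

\subsection{Tori with one parameter}

\begin{thm}\label{one parameter} If $Q$ has rank one, then $n-z=2\ell$ is even and
$$\cV(A)=\{\ell,\ell+1,\ldots,2\ell-1\}.$$
\end{thm}

\begin{proof} Here $\omega$ is an ordinary alternating form, and $\dim A=z+\ell$. Theorem \ref{max} and \eqref{min} show that no other values occur. Using a symplectic basis and Lemma \ref{reduction}, we may assume that $k$ is algebraically closed and that $A$ is a tensor product of $\ell$ simple tori of rank $2$.

Given $1\le c\le\ell$, group the factors so that $A=A_1\otimes\cdots\otimes A_c$, with each $A_i$ of positive rank. By Theorem \ref{max}, $A_i$ has a simple module $N_i$ of codimension $1$. The module $N_1\otimes\cdots\otimes N_c$ is simple by Lemma \ref{facts}(3) and the density theorem. Its dimension is at most $\sum\GK N_i$ by the definition of growth, and at least this sum by Lemma \ref{facts}(2). So its codimension is $c$.
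\end{proof}

\subsection{The sets which occur}

\begin{thm}\label{sets} Assume that $k$ is not algebraic over a finite field. A finite set $\Sigma$ of positive integers equals $\cC(A)$ for some simple quantum torus $A$ over $k$ if and only if $1\in\Sigma$.
\end{thm}

Over the excluded fields there are no simple tori of positive rank. The proof uses the following lemma. For the inclusion $\subset$, compare \cite[Theorem 2]{GA}.

\begin{lemma}\label{extension} Let $A$ have rank $n\ge1$. Let $\tilde A$ be obtained by adjoining $t^{\pm1}$ with $tx_i=p_ix_it$, where $p_1,\ldots,p_n$ are multiplicatively independent modulo $Q$. Then $\tilde A$ is simple and
$$\cC(\tilde A)=\{1\}\cup\cC(A).$$
\end{lemma}

\begin{proof} The only central monomials of $\tilde A$ are scalars. So $\tilde A$ is simple, and $1\in\cC(\tilde A)$ by Theorem \ref{max}. A simple $\tilde A$-module which is not torsion over $A$ has codimension $1$.

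Let $N$ be a simple $\tilde A$-module which is torsion over $A$. Choose a maximal subset $S\subsetneq\{1,\ldots,n\}$ such that $N$ is not torsion over the subtorus generated by the $x_i^{\pm1}$, $i\in S$. Let $D$ be the division ring of fractions of this subtorus, and denote localization by a subscript $D$. Since $N$ is simple, it embeds in $N_D$. By maximality of $S$, for $a\notin S$ each element of $N_D$ generates a finite dimensional space over $D$ under $x_a^{\pm1}$. Treating these variables one at a time, we see that cyclic $A_D$-submodules of $N_D$ are finite dimensional. So $N_D$ has a finite dimensional simple $A_D$-submodule $L$.

Suppose the sum of the simple $A_D$-modules $t^sL$ is not direct. Then $t^sL\subset L+\cdots+t^{s-1}L$ for some $s\ge1$. The right side is stable under $t$, and by dimension also under $t^{-1}$. By Lemma \ref{facts}(5), for $a\notin S$ a positive power of $p_a$ lies in the group generated by $Q$ and the $p_i$, $i\in S$. This is a contradiction.

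So the sum is direct. Put $N_0=N\cap L\ne0$. Every nonzero $A$-submodule $N_1\subset N_0$ satisfies $N=\bigoplus t^sN_1$. Hence $N_0$ is simple and $N=\tilde A\otimes_AN_0$. It follows that $\GK N=\GK N_0+1$, so $N$ and $N_0$ have the same codimension.

Conversely, let $M$ be a simple $A$-module and $N$ a simple quotient of $\tilde A\otimes_AM$. Then $N$ is torsion over $A$ and contains $M$. In the notation above, $M$ is isomorphic to some $t^sN_0$. So $M$ and $N$ have the same codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}] Necessity is Theorem \ref{max}. For sufficiency we use induction on $|\Sigma|$. The set $\{1\}$ is realized by a simple torus of rank $2$. Otherwise let $c$ be the second smallest element of $\Sigma$. By induction, the set
$$\{s-c+1: s\in\Sigma,\ s\ne1\}$$
is realized by a simple torus. Adjoining $c-1$ central variables, we obtain a torus $A$ with $\cC(A)=\Sigma\setminus\{1\}$ (Lemma \ref{reduction}). Since $k^*$ has infinite rank, we can form $\tilde A$ as in Lemma \ref{extension}, and $\cC(\tilde A)=\Sigma$.
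\end{proof}

\section{The set $\cV(A)$ is not computable}\label{computability}

Let $A$ be simple of positive rank. By Theorem \ref{max} and \eqref{min}, all simple $A$-modules have the same Gelfand--Kirillov dimension if and only if $A$ has global dimension $1$.

\begin{thm}\label{H10} From a polynomial $P\in\bbZ[X_1,\ldots,X_m]$ one can effectively construct a simple quantum torus over $\bbQ$ which has global dimension $1$ if and only if $P$ has no rational zero.
\end{thm}

\begin{proof} We first pass to a homogeneous equation, a reduction which goes back to R.~Robinson (see \cite[\S II.7]{Sm}). Let $d\ge\max(1,\deg P)$. In variables $u,v,s_1,\ldots,s_m,y_1,\ldots,y_4$ put $w=2u^2-v^2$ and
$$G=\Bigl(w^dP(us_1/w,\ldots,us_m/w)\Bigr)^2+\Bigl(3u^2-v^2-\sum s_i^2-\sum y_j^2\Bigr)^{2d}.$$
This is a form of degree $4d$ on $E=\bbQ^{m+6}$. At a nontrivial rational zero of $G$ we have $u\ne0$, hence $w\ne0$, and we obtain a zero of $P$. Conversely, given a rational zero $(a_i)$ of $P$, take $u=1$, a rational $v$ close to $\sqrt2$, and $s_i=wa_i$. The four squares theorem supplies the $y_j$.

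Now put $E'=E^{\otimes(4d-1)}$ and $V=E\oplus E'$. View $G$ as the linear form on symmetric tensors whose value on $e^{\otimes4d}$ is $G(e)$. Let
$$U\subset E\otimes E'\subset\textstyle\bigwedge^2V$$
be the space of symmetric tensors on which it vanishes. A nonzero element of $E\otimes E'$ is a decomposable bivector exactly when it has the form $e\otimes e'$. Such a tensor is symmetric exactly when it is a multiple of $e^{\otimes4d}$. So $U$ contains a nonzero decomposable bivector if and only if $P$ has a rational zero.

Choose a basis $(e_i)$ of $V$ and integral alternating forms $\omega_1,\ldots,\omega_r$ whose common kernel in $\bigwedge^2V$ is $U$. With distinct primes $p_1,\ldots,p_r$, define a torus $A$ by
$$q_{ij}=\prod_sp_s^{\omega_s(e_i,e_j)}.$$
Two vectors are orthogonal if and only if their exterior product lies in $U$. By Lemma \ref{facts}(4), $\dim A=1$ if and only if $P$ has no rational zero. Finally, form the simple torus $\tilde A$ of Lemma \ref{extension}, using further primes. By that lemma and \eqref{min}, $\dim\tilde A=\dim A$.
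\end{proof}

The main theorem of \cite{OA} states that no algorithm decides whether a polynomial with integer coefficients has a rational zero. Combining it with Theorem \ref{H10} gives the following.

\begin{cor} No algorithm computes the global dimension, the Krull dimension, or the set $\cV(A)$ of a simple quantum torus from its parameters $q_{ij}\in\bbQ^*$. It is already undecidable whether $\cV(A)$ has more than one element.
\end{cor}

\end{document}
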